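\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\dif{\,\mathrm{d}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mT{{\mathbb T}}
\def\sL{{\mathscr L}}
\def\sB{{\mathscr B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cD{{\mathcal D}}
\def\Dom{\operatorname{Dom}}
\def\<{\langle}
\def\>{\rangle}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Riesz transforms for stable-like operators]{Riesz transforms for non-symmetric stable-like operators with measurable coefficients}
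\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sL$ be the nonlocal operator of order $\alpha\in(0,2)$ on $\mR^d$ with jump kernel $\kappa(x,z)|z|^{-d-\alpha}$, where $\kappa$ lies between two positive constants, and let $\Gamma$ be its carr\'e du champ. Chen and Zhang proved Meyer's inequality
$$
\|\sL^{1/2}f\|_p\asymp\|\Gamma(f)^{1/2}\|_p
$$
for kernels independent of $x$, and asked whether it holds when $\kappa$ depends on $x$. We solve this problem. With Lebesgue measure, both halves of the inequality can fail, even if $\kappa$ is smooth in $x$ and arbitrarily close to $1$. With any invariant measure $m$ of $\sL$, the inequality is true, and no regularity of $\kappa$ or $m$ is needed. The operator satisfies the sector condition and has Kato's square root property in $L^2(m)$, the upper bound for $\sL^{1/2}f$ holds for all $1<p<\infty$, and the lower bound holds on an interval around $2$ whose endpoints we identify. For H\"older kernels of small oscillation in $x$ this interval is unbounded. For $d\geq2$, no exponent other than $2$ works for all kernels.
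\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $\alpha\in(0,2)$. We study the stable-like operator in non-divergence form
\begin{equation}\label{L}
\sL f(x):=\int_{\mR^d}\big(f(x+z)-f(x)-z^{(\alpha)}\cdot\nabla f(x)\big)\frac{\kappa(x,z)}{|z|^{d+\alpha}}\dif z,
\end{equation}
where $z^{(\alpha)}$ equals $0$, $z1_{|z|\leq1}$ or $z$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The function $\kappa$ is Borel measurable and satisfies, for some $\kappa_0\geq1$ and all $x,z\in\mR^d$ and $0<r<R$,
\begin{equation}\label{Con}
\kappa_0^{-1}\leq\kappa(x,z)\leq\kappa_0,\qquad 1_{\alpha=1}\int_{r<|z|\leq R}\frac{z\,\kappa(x,z)}{|z|^{d+1}}\dif z=0.
\end{equation}
The carr\'e du champ $\Gamma(f,g):=\frac12(\sL(fg)-f\sL g-g\sL f)$ is given by
$$
\Gamma(f,g)(x)=\frac12\int_{\mR^d}(f(x+z)-f(x))(g(x+z)-g(x))\frac{\kappa(x,z)}{|z|^{d+\alpha}}\dif z,
$$
and we write $\Gamma(f):=\Gamma(f,f)$.

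Suppose for the moment that, for some $K>0$ and $\beta\in(0,1]$,
\begin{equation}\label{Hol}
|\kappa(x,z)-\kappa(y,z)|\leq K|x-y|^\beta .
\end{equation}
In this case Chen and Zhang \cite{CZ} constructed the heat kernel of $\sL$. It defines a Feller semigroup $(P_t)$ and, by subordination, a square root
\begin{equation}\label{Sub}
\sL^{1/2}f:=\frac1{2\sqrt\pi}\int_0^\infty(P_tf-f)\,t^{-3/2}\dif t .
\end{equation}
For $\kappa(x,z)=\kappa(z)$ they deduced from their heat kernel bounds that
\begin{equation}\label{Leb}
\|\sL^{1/2}f\|_{L^p(\mathrm{d}x)}\asymp\|\Gamma(f)^{1/2}\|_{L^p(\mathrm{d}x)},\qquad f\in C_c^\infty(\mR^d),
\end{equation}
and they posed the case of $x$-dependent kernels as an open problem (see \cite[Theorem 1.7]{CZ} and the discussion after it). Our aim is to solve this problem. We show that \eqref{Leb} is false in general, and that it becomes true, without any continuity assumption, when Lebesgue measure is replaced by a measure adapted to $\sL$.

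For $r>0$ put
$$
\rho_r(x):=r^{-d}(1+|x|/r)^{-d-\alpha}.
$$

\begin{definition}
A nonzero Borel measure $m$ on $\mR^d$ is an \emph{invariant measure} of $\sL$ if $\int\rho_1\dif m<\infty$ and $\int\sL f\dif m=0$ for all $f\in C_c^\infty(\mR^d)$. Its \emph{upper dimension} $d_m$ is the infimum of those $\gamma$ for which there is a constant $c_\gamma$ with
\begin{equation}\label{Dim}
m(B_R(x))\leq c_\gamma(R/r)^\gamma m(B_r(x)),\qquad x\in\mR^d,\ 0<r\leq R.
\end{equation}
\end{definition}

An invariant measure exists whenever $x\mapsto\kappa(x,z)$ is continuous for each $z$; see Proposition \ref{P:ex}. Below, $L^p=L^p(m)$ and $\|\cdot\|_p$ is its norm. Unless we say otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $d,\alpha,\kappa_0$ and the exponents involved. Here is our main result.

\begin{theorem}\label{main}
Assume \eqref{Con}, and let $m$ be any invariant measure of $\sL$.
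\begin{enumerate}[\rm (i)]
\item (Sector condition) The form $\cE(f,g):=-\int g\,\sL f\dif m$ satisfies
\begin{equation}\label{Sec}
|\cE(f,g)|\lesssim\cE(f,f)^{1/2}\cE(g,g)^{1/2},\qquad f,g\in C_c^\infty(\mR^d).
\end{equation}
Its closure $(\cE,\cF)$ in $L^2$ defines a semigroup $P_t=\e^{-tA}$ of positive contractions on every $L^p$. Under \eqref{Hol}, this is the semigroup of \cite{CZ}.
\end{enumerate}
Extend $\Gamma$ to $\cF$ by continuity and put $\sL^{1/2}:=-A^{1/2}$, which agrees with \eqref{Sub} on $\Dom(A)$. Then the following hold.
\begin{enumerate}
\item[\rm (ii)] (Square root property) $\Dom(\sL^{1/2})=\cF$, and $\|\sL^{1/2}f\|_2\asymp\|\Gamma(f)^{1/2}\|_2$ for $f\in\cF$.
\item[\rm (iii)] (Reverse inequality) For every $p\in(1,\infty)$,
\begin{equation}\label{RR}
\|\sL^{1/2}f\|_p\lesssim\|\Gamma(f)^{1/2}\|_p,\qquad f\in C_c^\infty(\mR^d).
\end{equation}
\item[\rm (iv)] (Riesz transform) Let $p_-:=2d_m/(d+\alpha)$, and let $p_+$ be the supremum of those $q\in[2,\infty)$ for which there is a constant $C$ with
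\begin{equation}\label{G}
\|\Gamma(P_tg)^{1/2}\|_q\leq Ct^{-1/2}\|g\|_q,\qquad t>0,\ g\in L^2\cap L^q.
\end{equation}
Let $p\in(1,\infty)$. If $p_-<p<p_+$, there is a constant $C=C(\kappa,m,p)$ such that
\begin{equation}\label{R}
\|\Gamma(f)^{1/2}\|_p\leq C\|\sL^{1/2}f\|_p,\qquad f\in\cF.
\end{equation}
If $p>p_+$, then \eqref{R} fails. If $p\leq p_-$, it fails even on $C_c^\infty(\mR^d)$.
\item[\rm (v)] (Uniform range) There is $\eps=\eps(d,\alpha,\kappa_0)\in(0,1)$ such that $p_-<2-\eps$, $p_+>2+\eps$, and for $|p-2|\leq\eps$,
\begin{equation}\label{Mey}
\|\sL^{1/2}f\|_p\asymp\|\Gamma(f)^{1/2}\|_p,\qquad f\in C_c^\infty(\mR^d).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm (i)]
\item We do not assume that $m$ is unique or absolutely continuous. If $m$ is comparable to Lebesgue measure, the theorem gives \eqref{Leb} itself for $1\vee\frac{2d}{d+\alpha}<p<p_+$.
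\item We do not decide the endpoint $p=p_+$, nor whether every discontinuous kernel has an invariant measure.
\item The range printed in \cite[Theorem 1.7]{CZ} is $p>2d/(d+2\alpha)$. Since $\Gamma(f)$ decays no faster than $|x|^{-d-\alpha}$ when $f\neq0$, it should read $p>2d/(d+\alpha)$. This is Stein's exponent \cite{St1} for smoothness $\alpha/2$.
\end{enumerate}
\end{remark}

When $\kappa$ is close to a translation invariant kernel, almost the whole range of \eqref{Leb} survives. The case $\delta=0$ of the next theorem is the result of Chen and Zhang.

\begin{theorem}\label{small}
There are $\delta_0,c_0>0$, depending only on $d,\alpha,\kappa_0$, with the following property. Let $\kappa$ satisfy \eqref{Con} and \eqref{Hol}, let $\kappa^0(z)$ satisfy \eqref{Con}, and suppose that $|\kappa(x,z)-\kappa^0(z)|\leq\delta\leq\delta_0$. Then for every invariant measure $m$, \eqref{Mey} holds for
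$$
1\vee\frac{2(d+c_0\delta)}{d+\alpha}<p<\infty,
$$
with constants independent of $K$ and $\beta$.
\end{theorem}

Our last result shows that the change of measure and the restriction on $p$ are both necessary.

\begin{theorem}\label{counter}
Let $\alpha\in(0,2)$.
\begin{enumerate}[\rm (i)]
\item (Lebesgue measure) For every $d\geq1$ and $\delta\in(0,1)$ there is a kernel $\kappa$ with $|\kappa-1|\leq\delta$, even in $z$ and with bounded $x$-derivatives of all orders, such that both inequalities in \eqref{Leb} fail for every $p\in(1\vee\frac{2d}{d+\alpha},\infty)$.
\item (Range of exponents) For every $d\geq2$ and $p\in(1,\infty)\setminus\{2\}$ there are a kernel $\kappa$ satisfying \eqref{Con}, even in $z$, and an invariant measure $m$, such that \eqref{R} fails on $C_c^\infty(\mR^d)$.
\end{enumerate}
\end{theorem}

The comparison of a square root with a carr\'e du champ goes back to Meyer \cite{Me} and Bakry \cite{Ba}. For symmetric operators it is an identity when $p=2$. Without symmetry, the case $p=2$ is Kato's square root problem, solved for second order divergence form operators in \cite{AHLMT}. Haardt \cite{Ha} recently treated fractional operators in divergence form.

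The closest earlier work that we know is by Escauriaza, Hidalgo-Palencia and Hofmann \cite{EHH}, from whom we take the idea of posing the problem in $L^2(m)$. They proved Kato's estimate for second order non-divergence operators whose invariant density is an $A_2$ weight. Song and Zhang \cite{SZ} then bounded the Riesz transform for $p<2$ under the same assumption. For diffusions the invariant density is always an $A_\infty$ weight, because of Aleksandrov's estimate \cite{FS}. The integral form of that estimate can fail for nonlocal operators \cite{JX}, and Theorem \ref{main} uses no weight condition. For the operators \eqref{L}, Dong, Jung and Kim \cite{DJK} proved $L^p(\mathrm{d}x)$ estimates with lower order terms under square-Dini continuity. Adapting a construction of C.~Liu, they also showed that this condition is sharp. Theorem \ref{counter}(i) uses a similar accumulation of errors over many scales, but at large scales. The description of $p_+$ by \eqref{G} is the analogue of the theorem of Auscher, Coulhon, Duong and Hofmann \cite{ACDH} on manifolds; see also \cite{Sh}.

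Our proof starts from the balance between the jumps into a ball and the jumps out of it, which forces $d_m<d+\alpha$. This strict inequality makes different scales almost orthogonal for $\cE$ and gives \eqref{Sec}. A hole-filling argument across scales then shows that functions in $\Dom(A)$ have more than $\alpha/2$ derivatives in $L^2(m)$. Such a gain is known for nonlocal equations in divergence form \cite{KMS,ABES}, and the principle that it yields the square root property is also known \cite{AMN}. For $p<2$ we adapt Stein's Littlewood--Paley argument \cite{St2}; see \cite{LW} for symmetric jump processes. The estimates in Theorem \ref{main} use no pointwise heat kernel bounds.

\section{Energy estimates of $\sL$ in $L^2(m)$}

In this section we assume \eqref{Con} and, except in Proposition \ref{P:ex}(i), fix an invariant measure $m$. We write
$$
s:=\alpha/2,\qquad\cE(f):=\cE(f,f).
$$
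Since $\int\sL(fg)\dif m=0$ for $f,g\in C_c^\infty$,
\begin{equation}\label{Sym}
\cE(f,g)+\cE(g,f)=2\int\Gamma(f,g)\dif m,\qquad \cE(f)=\int\Gamma(f)\dif m .
\end{equation}
Our first goal is to control the antisymmetric part of $\cE$.

\begin{theorem}\label{T:sec}
The sector condition \eqref{Sec} holds.
\end{theorem}

When $\alpha=1$, \eqref{Con} allows us to move the cutoff in $z^{(\alpha)}$ to any radius. Hence our hypotheses are stable under translations and dilations. Splitting \eqref{L} at $|z|=r$ gives, for $f\in C_b^2$,
\begin{equation}\label{Pt}
|\sL f(x)|\leq c(d,\alpha)\|\kappa\|_\infty\, r^{-\alpha}\Big(\sum_{i=0}^2r^i\sup_{B_r(x)}|\nabla^if|+\rho_r*|f|(x)\Big).
\end{equation}
Because $\rho_r*\rho_r\lesssim\rho_r$, it follows that
\begin{equation}\label{Mol}
\max_{0\leq i\leq2}r^i|\nabla^if|\leq\rho_r(\cdot-x_0)\quad\Longrightarrow\quad|\sL f|\leq c(d,\alpha)\|\kappa\|_\infty\, r^{-\alpha}\rho_r(\cdot-x_0).
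\end{equation}
These two bounds do not use the positivity of $\kappa$. By cutting off and using dominated convergence, we see that $\int\sL f\dif m=0$ for every $f$ as in \eqref{Mol}.

Fix a radial $\phi\in C_c^\infty(B_1)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_{1/2}$, and put $\phi_{x,r}:=\phi((\cdot-x)/r)$. The proof of Theorem \ref{T:sec} rests on three lemmas.

\begin{lemma}\label{L:flux}
{\rm (i)} Let $\mu$ be a Radon measure, $x\in\mR^d$ and $\gamma,C>0$. Suppose that
\begin{equation}\label{Tail}
\int_{B_r(x)^c}|y-x|^{-\gamma}\mu(\mathrm{d}y)\leq Cr^{-\gamma}\mu(B_r(x))\quad\text{for all }r>0.
\end{equation}
Then $\mu(B_R(x))\leq(1+C)(R/r)^{\gamma C/(1+C)}\mu(B_r(x))$ for $0<r\leq R$.

{\rm (ii)} For all $x\in\mR^d$ and $r>0$,
\begin{equation}\label{Flux}
\int\rho_r(y-x)\,m(\mathrm{d}y)\lesssim r^{-d}m(B_r(x)).
\end{equation}
Moreover, \eqref{Dim} holds with some $\gamma_0\in[d,d+\alpha)$, where $\gamma_0$ and $c_{\gamma_0}$ depend only on $d,\alpha,\kappa_0$. In particular, $m$ is doubling, and so has full support and infinite mass.
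\end{lemma}

\begin{proof}
(i) Let $T(r):=\int_r^\infty\mu(B_t(x))t^{-\gamma-1}\dif t=\gamma^{-1}\int(r\vee|y-x|)^{-\gamma}\mu(\mathrm{d}y)$. Then
$$
r^{-\gamma}\mu(B_r(x))\leq\gamma T(r)\leq(1+C)r^{-\gamma}\mu(B_r(x)),
$$
and the right side equals $-(1+C)rT'(r)$ for almost every $r$. Hence $r^{\gamma/(1+C)}T(r)$ is nonincreasing, which gives the claim.

(ii) We have $|\sL\phi_{x,r}|\lesssim r^{-\alpha}$ on $B_r(x)$. For $y\notin B_r(x)$,
$$
\sL\phi_{x,r}(y)=\int\phi_{x,r}(y+z)\frac{\kappa(y,z)}{|z|^{d+\alpha}}\dif z\gtrsim\frac{r^d}{|y-x|^{d+\alpha}}.
$$
Thus $\int\sL\phi_{x,r}\dif m=0$ yields \eqref{Tail} for $m$ with $\gamma=d+\alpha$. This gives \eqref{Flux}, and the rest follows from (i).
\end{proof}

Write $\<f\>_E:=m(E)^{-1}\int_Ef\dif m$. For $j\in\mZ$ let $B^j(x)$ be the ball with center $x$ and radius $10\sqrt d\,2^{-j}$, and put
$$
\omega_jf(x):=\inf_{c\in\mR}\<|f-c|^2\>_{B^j(x)}^{1/2},\qquad a_j(f):=\|\omega_jf\|_2 .
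$$
By doubling, the averaging operators $h\mapsto\<h\>_{B^j(\cdot)}$ are uniformly bounded on every $L^p$. In particular $a_j$ is a seminorm with $a_j(f)\lesssim\|f\|_2$.

\begin{lemma}\label{L:poin}
For $f\in C_c^\infty$,
\begin{equation}\label{Poin}
2^{j\alpha}\omega_jf(x)^2\lesssim\<\Gamma(f)\>_{B^j(x)}\qquad\text{and}\qquad\sum_{j\in\mZ}2^{j\alpha}a_j(f)^2\lesssim\cE(f).
\end{equation}
\end{lemma}

\begin{proof}
Take for $c$ the \emph{Lebesgue} mean of $f$ over $B^j(x)$. By Jensen's inequality,
$$
\omega_jf(x)^2\lesssim\<h_j\>_{B^j(x)},\qquad h_j(y):=2^{jd}\int_{|z|\leq20\sqrt d\,2^{-j}}|f(y+z)-f(y)|^2\dif z.
$$
Both claims follow because $\sum_j2^{j\alpha}h_j\lesssim\Gamma(f)$ pointwise.
\end{proof}

Let $\cD_j$ be the family of half-open dyadic cubes of side $2^{-j}$. Let $(\theta_Q)_{Q\in\cD_j}$ be a smooth partition of unity, with $\theta_Q$ supported in the concentric double of $Q$ and $|\nabla^i\theta_Q|\lesssim2^{ij}$ for $i\leq2$. For $f\in L^2$ define
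$$
S_jf:=\sum_{Q\in\cD_j}\<f\>_Q\,\theta_Q,\qquad f_j:=S_{j+1}f-S_jf .
$$
Since $S_j$ reproduces constants and $m$ is doubling,
\begin{equation}\label{Bl}
\sup_{B_{2^{-j}}(x)}|\nabla^if_j|\lesssim2^{ij}\omega_jf(x)\quad(i=0,1,2),\qquad\|f-S_jf\|_2\lesssim a_j(f),
\end{equation}
and
\begin{equation}\label{GrS}
\sup_{B^j(x)}|\nabla S_jf|\lesssim2^j\omega_{j-1}f(x).
\end{equation}

\begin{lemma}\label{L:block}
There is $\sigma=\sigma(d,\alpha,\kappa_0)>0$ such that for $f,g\in C_c^\infty$ and $j,k\in\mZ$,
\begin{gather}
\|\sL f_j\|_2\lesssim2^{j\alpha}a_j(f),\qquad\|\sL S_jf\|_2\lesssim2^{j\alpha}\|f\|_2,\label{LB}\\
|\cE(f_j,g_k)|\lesssim2^{-\sigma|j-k|}\,2^{js}a_j(f)\,2^{ks}a_k(g).\label{AO}
\end{gather}
\end{lemma}

\begin{proof}
Let $r:=2^{-j}$ and $t\geq r$. By Lemma \ref{L:flux}, Fubini's theorem and \eqref{Bl},
\begin{align}
\int\rho_t*f_j^2\dif m&\lesssim\int f_j(y)^2\,\frac{m(B_t(y))}{t^d}\dif y\lesssim\Big(\frac tr\Big)^{\gamma_0-d}\int f_j(y)^2\,\frac{m(B_r(y))}{r^d}\dif y\notag\\
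&=\Big(\frac tr\Big)^{\gamma_0-d}\int\Big(r^{-d}\int_{B_r(x)}f_j(y)^2\dif y\Big)m(\mathrm{d}x)\lesssim(2^jt)^{\gamma_0-d}a_j(f)^2.\label{Conv}
\end{align}
Since $(\rho_r*|f_j|)^2\lesssim\rho_r*f_j^2$, the first bound in \eqref{LB} follows from \eqref{Pt}, \eqref{Bl} and \eqref{Conv} with $t=r$. The second is proved in the same way, with $\<f^2\>_{B^j(x)}^{1/2}$ in place of $\omega_jf(x)$.

If $j\leq k$, then $|\cE(f_j,g_k)|\leq\|\sL f_j\|_2\|g_k\|_2$ gives \eqref{AO} with $\sigma=s$. In particular $\cE(f_j)\lesssim2^{j\alpha}a_j(f)^2$, and likewise for $g_k$.

Now let $j>k$. By \eqref{Sym} and the previous case, it suffices to estimate $\int\Gamma(f_j,g_k)\dif m$. Put $t:=2^{-(j+k)/2}$, and write $\Gamma=\Gamma^-+\Gamma^+$, where $\Gamma^-$ contains the jumps with $|z|\leq t$. By \eqref{Bl} and \eqref{Conv},
\begin{align*}
\int\Gamma^-(g_k)\dif m&\lesssim(2^kt)^{2-\alpha}\,2^{k\alpha}a_k(g)^2,\\
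\int\Gamma^+(f_j)\dif m&\lesssim t^{-\alpha}\int(f_j^2+\rho_t*f_j^2)\dif m\lesssim(2^jt)^{\gamma_0-d-\alpha}\,2^{j\alpha}a_j(f)^2 .
\end{align*}
Apply the Cauchy--Schwarz inequality to each part, bounding the remaining factors by $\cE(f_j)^{1/2}$ and $\cE(g_k)^{1/2}$. Since $\alpha<2$ and $\gamma_0<d+\alpha$, we obtain \eqref{AO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sec}]
Put $f^{n}:=S_nf-S_{-n}f=\sum_{-n\leq j<n}f_j$, and define $g^l$ similarly. By \eqref{AO}, Young's inequality for sequences and \eqref{Poin},
\begin{equation}\label{Tr}
|\cE(f^n,g^l)|\lesssim\cE(f)^{1/2}\cE(g)^{1/2}.
\end{equation}
As $n\to\infty$, the functions $S_nf-f$ tend to $0$ uniformly and have uniformly bounded supports and gradients. So $\|S_nf-f\|_2^2+\cE(S_nf-f)\to0$ by dominated convergence. Also $\|S_{-n}f\|_2^2\lesssim\|f\|_1^2/m(B_{2^n})\to0$ for large $n$, and then $\cE(S_{-n}f)\to0$ by \eqref{LB}. Thus $\|f^n-f\|_2^2+\cE(f^n-f)\to0$, and the same holds for $g$. Let $l\to\infty$ in \eqref{Tr}, using $\sL f^n\in L^2$. Then let $n\to\infty$, using
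$$
\cE(f^n,g)=2\int\Gamma(f^n,g)\dif m+\int f^n\sL g\dif m.
$$
This gives \eqref{Sec}.
\end{proof}

By Theorem \ref{T:sec}, $(-\sL,C_c^\infty)$ is a densely defined sectorial operator in $L^2$. Hence $\cE$ is closable, and its closure $(\cE,\cF)$ defines an m-sectorial extension $A$ of $-\sL$; see \cite[Chapter VI, Theorems 1.27 and 2.1]{Ka}. The semigroup $P_t=\e^{-tA}$ is analytic and contractive in a sector. The sublinear map $f\mapsto\Gamma(f)^{1/2}$ extends continuously from $\cF$ to $L^2$, and \eqref{Poin} remains true on $\cF$. In particular $A$ is injective, since nonzero constants are not in $L^2$. Since $A$ is closed, \eqref{LB} shows that for every $f\in L^2$,
\begin{equation}\label{AS}
S_jf\in\Dom(A)\qquad\text{and}\qquad\|AS_jf\|_2\lesssim\sum_{l<j}2^{l\alpha}a_l(f).
\end{equation}

\begin{lemma}\label{L:markov}
The operators $P_t$ and $P_t^*$ extend to positive contractions on $L^p$, $1\leq p\leq\infty$. For $q\in(1,2)$ and $0\leq g\in L^q\cap L^2$,
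\begin{equation}\label{SV}
\int_0^\infty\sum_{j\in\mZ}2^{j\alpha}a_j\big((P_tg)^{q/2}\big)^2\dif t\lesssim\|g\|_q^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi,\Psi\in C^\infty(\mR)$ satisfy $\Phi(0)=\Phi'(0)=\Psi(0)=0$, with $\Phi''$ and $\Psi'$ bounded, and
\begin{equation}\label{Br}
\Phi(b)-\Phi(a)-\Phi'(a)(b-a)\geq\tfrac12(\Psi(b)-\Psi(a))^2,\qquad a,b\in\mR.
\end{equation}
For $u\in C_c^\infty$ we have $\sL\Phi(u)-\Phi'(u)\sL u\geq\Gamma(\Psi(u))$. Integrating and using \eqref{Poin},
$$
\cE(u,\Phi'(u))\geq c\sum_j2^{j\alpha}a_j(\Psi(u))^2 .
$$
This extends to $u\in\cF$. Indeed, if $C_c^\infty\ni u_n\to u$ in $\cF$, then $\Phi'(u_n)$ is bounded in $\cF$ and converges in $L^2$, so it converges weakly in $\cF$ to $\Phi'(u)$. On the right we use Fatou's lemma. Differentiating $\int\Phi(P_tg)\dif m$, we get for $g\in L^2$ and $T>0$,
\begin{equation}\label{Ent}
\int\Phi(P_Tg)\dif m+c\int_0^T\sum_j2^{j\alpha}a_j(\Psi(P_tg))^2\dif t\leq\int\Phi(g)\dif m .
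\end{equation}
First take $\Psi=0$ and a convex $\Phi\geq0$ that vanishes exactly on $[0,1]$. This shows that $0\leq g\leq1$ implies $0\leq P_Tg\leq1$. Next, for $q\in[1,2)$ and $\eta>0$ take
$$
\Phi(a)=(\eta^2+a^2)^{q/2}-\eta^q,\qquad\Psi(a)=\sqrt{q(q-1)}\,\big((\eta^2+a^2)^{q/4}-\eta^{q/2}\big).
$$
Then \eqref{Br} holds, because $\frac12q(q-1)(b-a)^2(\eta^2+a^2\vee b^2)^{q/2-1}$ lies between its two sides. Let $\eta\to0$ in \eqref{Ent}. For $q=1$ we get contractivity on $L^1$. The first assertion follows by interpolation and duality, and $q>1$ gives \eqref{SV}.
\end{proof}

Define the resolvents
$$
R_k:=(1+2^{-k\alpha}A)^{-1},\qquad k\in\mZ .
$$
Inequality \eqref{Poin} gives $a_{k+n}(R_kg)\lesssim2^{-ns}\|g\|_2$. The next lemma improves the exponent.

\begin{lemma}\label{L:gain}
There is $\eps_0=\eps_0(d,\alpha,\kappa_0)>0$ such that
$$
a_{k+n}(R_kg)\lesssim2^{-n(s+\eps_0)}\|g\|_2,\qquad k\in\mZ,\ n\geq0,\ g\in L^2 .
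$$
\end{lemma}

\begin{proof}
By scaling we may assume $k=0$ and $\|g\|_2=1$. Put $u:=R_0g$ and $b_l:=2^{ls}a_l(u)$. Then $\|u\|_2\leq1$, $\|Au\|_2\leq2$ and $\sum_lb_l^2\lesssim\cE(u)\leq2$.

Fix $j\geq0$ and let $v:=u-S_ju\in\Dom(A)$. By \eqref{Poin}, \eqref{Bl} and \eqref{AS},
$$
\sum_l2^{l\alpha}a_l(v)^2\lesssim\|Av\|_2\|v\|_2\lesssim\Big(1+\sum_{l<j}2^{ls}b_l\Big)2^{-js}b_j\lesssim2^{-j\alpha}+\sum_{l\leq j}2^{-(j-l)s}b_l^2 .
$$
For $l\geq j$, \eqref{GrS} gives $a_l(S_ju)\lesssim2^{j-l}a_{j-1}(u)$. Since $\alpha<2$, it follows that $\sum_{l\geq j}2^{l\alpha}a_l(S_ju)^2\lesssim b_{j-1}^2$. Therefore
\begin{equation}\label{Hole}
\sum_{l\geq j}b_l^2\lesssim2^{-j\alpha}+\sum_{l\leq j}2^{-(j-l)s}b_l^2,\qquad j\geq0.
\end{equation}
Let $0<\eta\leq s/2$, $J\geq0$ and $X:=\sum_{l\geq0}2^{\eta(l\wedge J)}b_l^2<\infty$. Multiply \eqref{Hole} by $2^{\eta j}$ and sum over $0\leq j\leq J$. Exchanging the sums, we find
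$$
\frac{X-C}{2^\eta-1}\leq C(1+X),
$$
where $C$ does not depend on $\eta$ or $J$. Choose $\eta$ with $C(2^\eta-1)\leq1/2$. Then $X\leq2C+1$ for all $J$, so $b_n^2\lesssim2^{-\eta n}$. The lemma follows with $\eps_0=\eta/2$.
\end{proof}

To end the section we connect these objects with those of \cite{CZ}. Under \eqref{Hol}, let $P_t^\kappa$ be the conservative semigroup constructed there. We use the following consequences of \cite[Theorem 1.1]{CZ}. It is a Feller semigroup on $C_0(\mR^d)$. For some $\theta>\alpha$ and every $t>0$, it maps $C_0$ boundedly into the H\"older space $C_b^\theta$. Finally,
$$
P_t^\kappa f-f=\int_0^tP_r^\kappa\sL f\dif r=\int_0^t\sL P_r^\kappa f\dif r,\qquad f\in C_b^2.
$$
By density, $\partial_tP_t^\kappa h=\sL P_t^\kappa h$ for $h\in C_0$ and $t>0$. Hence, if $G_\lambda$ denotes the resolvent of $P_t^\kappa$, then for $g\in C_0$ and $\lambda,t>0$,
\begin{equation}\label{Cl}
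u:=P_t^\kappa G_\lambda g\in C_0\cap C_b^\theta\qquad\text{and}\qquad\lambda u-\sL u=P_t^\kappa g .
\end{equation}

\begin{proposition}\label{P:ex}
{\rm (i)} If $x\mapsto\kappa(x,z)$ is continuous for each $z$, then $\sL$ has an invariant measure.

{\rm (ii)} Under \eqref{Hol}, for any invariant measure $m$ we have $P_tg=P_t^\kappa g$ $m$-a.e.\ for all $g\in C_c$.
\end{proposition}

\begin{proof}
(i) A function $f\in C_c^\infty(B_n)$ attains its global maximum in $\overline B_n$, and $\sL f\leq0$ at that point. So the subspace $\{\sL f|_{\overline B_n}:f\in C_c^\infty(B_n)\}$ of $C(\overline B_n)$ contains no strictly positive function. By the Hahn--Banach theorem, it is annihilated by a nonzero finite positive measure $m_n$ on $\overline B_n$.

The proof of Lemma \ref{L:flux}(ii) gives \eqref{Tail} for $m_n$ with $x=0$, $\gamma=d+\alpha$ and $r\leq n$. For $r>n$ it is trivial. We may therefore normalize $m_n(B_1)=1$, and then $m_n(B_R)\lesssim R^{\gamma_0}$ for $R\geq1$. Let $m$ be a vague limit point, so that $m(\overline B_1)\geq1$. For $f\in C_c^\infty$ the function $\sL f$ is continuous and $O(\rho_1)$. Since $\gamma_0<d+\alpha$, we get $\int\rho_1\dif m<\infty$ and $\int\sL f\dif m=0$.

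(ii) Let $v\in L^1\cap L^2$ and $w:=(\lambda+A^*)^{-1}v\in L^1\cap L^2$. Then
$$
\int(\lambda u-\sL u)w\dif m=\int uv\dif m
$$
for $u\in C_c^\infty$. By cutoff, mollification and bounded convergence, this extends to $u\in C_b^\theta$. Take $u$ from \eqref{Cl} and let $t\to0$. We obtain $(\lambda+A)^{-1}g=G_\lambda g$ $m$-a.e., and the uniqueness of Laplace transforms completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Part (i) was proved in Section 2. For the other parts we use the following standard results. In all of them the constants depend only on the exponents, on $\psi$ and $\alpha$, and on the doubling constant.

\begin{enumerate}[\rm (a)]
\item The negative generator of a strongly continuous semigroup of positive contractions on $L^p$, $1<p<\infty$, has a bounded $H^\infty$ calculus on $\Sigma:=\{|\arg\zeta|<3\pi/4\}$; see \cite{CW} and \cite[Section 10.7]{HNVW}. By Khintchine's inequality, if $\psi$ is holomorphic on $\Sigma$ and $|\psi(\zeta)|\lesssim|\zeta|^{1/2}\wedge|\zeta|^{-1/2}$, then
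\begin{equation}\label{SF}
\Big\|\Big(\sum_{k\in\mZ}|\psi(2^{-k\alpha}A)h|^2\Big)^{1/2}\Big\|_p\lesssim\|h\|_p .
\end{equation}
The same holds for $A^*$.
\item By the maximal ergodic theorem \cite[Section VIII.7]{DS}, the maps $g\mapsto\sup_kR_k|g|$ and $g\mapsto\sup_kR_k^*|g|$ are bounded on $L^p$ for $1<p\leq\infty$.
\item The uncentered maximal operator $M$ of $m$ is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$ (the Fefferman--Stein inequality; see \cite{GLY}).
\item If $(F_i)$ are martingale differences for a filtration $(\mathcal G_i)$ and $2\leq q<\infty$, then by \cite[Theorems 3.2 and 21.1]{Bu},
\begin{equation}\label{Ros}
\Big\|\Big(\sum_iF_i^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_i\mathbb E(F_i^2\,|\,\mathcal G_{i-1})\Big)^{1/2}\Big\|_q+\Big(\sum_i\|F_i\|_q^q\Big)^{1/q}.
\end{equation}
\end{enumerate}
We also note that \eqref{Sub} implies
\begin{equation}\label{Mom}
\|A^{1/2}f\|_p\lesssim\|f\|_p^{1/2}\|Af\|_p^{1/2},\qquad f\in\Dom(A).
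\end{equation}

\begin{proof}[Proof of \eqref{RR}]
Let $\chi_j$ be the multiple of $\phi_{0,2^{-j}}$ with Lebesgue integral $1$. Put $\xi_j:=\chi_{j+1}-\chi_j$ and $F_j:=\xi_j*f\in C_c^\infty$. Fix $x$, and let $\sL^x$ be the translation invariant operator with kernel $\kappa(x,\cdot)$. Then $\sL F_j(x)=(\sL^x\xi_j)*f(x)$. Both $\xi_j$ and $2^{-j\alpha}\sL^x\xi_j$ have Lebesgue integral zero, and by \eqref{Mol} both are $O(\rho_{2^{-j}})$. Hence $G_j:=2^{js}F_j-2^{-js}\sL F_j$ satisfies
\begin{align*}
G_j(x)^2&\lesssim2^{j\alpha}\Big(\int|f(x+z)-f(x)|\rho_{2^{-j}}(z)\dif z\Big)^2\\
&\lesssim\int|f(x+z)-f(x)|^2\frac{2^{j(d+\alpha)}}{(1+2^j|z|)^{d+3\alpha/2}}\dif z .
\end{align*}
Summing over $j$, we get $\sum_jG_j^2\lesssim\Gamma(f)$ pointwise.

We claim that $\sum_{-n\leq j<n}A^{1/2}F_j\to A^{1/2}f$ in $L^2$. Indeed, $\chi_n*f\to f$ in $C^2$ with uniformly bounded supports, so $A^{1/2}(\chi_n*f)\to A^{1/2}f$. With $R=2^n$, the bounds \eqref{Mom}, \eqref{Mol} and \eqref{Flux} give
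$$
\|A^{1/2}(\chi_{-n}*f)\|_2^2\leq C_fR^{-\alpha}\|\rho_R\|_2^2\leq C_f'R^{-2d-\alpha}m(B_R)\to0.
$$
This proves the claim. Now $A^{1/2}F_j=\psi(2^{-j\alpha}A)G_j$ with $\psi(\zeta)=\zeta^{1/2}/(1+\zeta)$. So for $h\in L^2\cap L^{p'}$, \eqref{SF} yields
$$
\Big|\int hA^{1/2}f\dif m\Big|\leq\sum_j\int|G_j|\,|\psi(2^{-j\alpha}A^*)h|\dif m\lesssim\|\Gamma(f)^{1/2}\|_p\|h\|_{p'}.
$$
Inequality \eqref{RR} follows by duality.
\end{proof}

For the Riesz transform we pass to martingales. From now on $\cD=(\cD_j)$ denotes any one of the $3^d$ dyadic grids
$$
\cD_j=\big\{2^{-j}\big([0,1)^d+\nu+(-1)^j\tau\big):\nu\in\mZ^d\big\},\qquad\tau\in\{0,\tfrac13,\tfrac23\}^d .
$$
Each ball of radius $2^{-j}/6$ lies in a cube of generation $j$ of one of these grids. Let $E_j$ be the conditional expectation given $\cD_j$ with respect to $m$, and put
$$
\Delta_j:=E_{j+1}-E_j,\qquad\mathcal Sf:=\sum_{\cD}\Big(\sum_{j\in\mZ}2^{j\alpha}|\Delta_jf|^2\Big)^{1/2}.
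$$
By doubling, $|\Delta_jf|\lesssim\omega_jf$ and $E_j|f|\lesssim Mf$.

\begin{lemma}\label{L:Gam}
Suppose that \eqref{Dim} holds with $\gamma<d+\alpha$, and let $1\vee\frac{2\gamma}{d+\alpha}<p<\infty$. Then $\|\Gamma(f)^{1/2}\|_p\lesssim\|\mathcal Sf\|_p$ for $f\in\cF$, with a constant that also depends on $\gamma$ and $c_\gamma$.
\end{lemma}

\begin{proof}
Choose $r$ with $1\vee\frac{2\gamma}{d+\alpha}<r<p\wedge2$, and put $Y_l:=2^{ls}(M|\Delta_lf|^r)^{1/r}$. First let $f\in C_c^\infty$ and $x\in Q\in\cD_j$. At every point of $Q$,
$$
f-\<f\>_Q=\sum_{n\geq0}\Delta_{j+n}f.
$$
On each cube $Q'\in\cD_{j+n+1}$ inside $Q$, the function $\Delta_{j+n}f$ has a constant value $c_{Q'}$, and $m(Q)\lesssim2^{n\gamma}m(Q')$. Since $r<2$,
$$
\Big(2^{jd}\int_Q|\Delta_{j+n}f|^2\dif y\Big)^{1/2}\leq2^{-nd/2}\Big(\sum_{Q'}|c_{Q'}|^r\Big)^{1/r}\lesssim2^{-nd/2+n\gamma/r}\<|\Delta_{j+n}f|^r\>_Q^{1/r}.
$$
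Also $2^{ls}|\Delta_lf(x)|\lesssim Y_l(x)$. Therefore
$$
\Big(2^{j(d+\alpha)}\int_Q|f(y)-f(x)|^2\dif y\Big)^{1/2}\lesssim\sum_{n\geq0}\big(2^{-n(\frac{d+\alpha}2-\frac\gamma r)}+2^{-ns}\big)Y_{j+n}(x).
$$
The squares of the left sides, summed over $j$ and over the grids, dominate a multiple of $\Gamma(f)(x)$. The coefficients on the right are summable, so Young's inequality gives
\begin{equation}\label{GY}
\Gamma(f)^{1/2}\lesssim\sum_\cD\Big(\sum_lY_l^2\Big)^{1/2}.
\end{equation}
Both sides are sublinear in $f$ and, by \eqref{Poin} and (c), bounded from $\cF$ to $L^2$. Hence \eqref{GY} holds $m$-a.e.\ for all $f\in\cF$. Now apply (c) in $L^{p/r}(\ell^{2/r})$.
\end{proof}

For $n\in\mZ$ let $N_p(n)$ be the largest, over the grids, of the norms on $L^p(\ell^2)$ of
$$
(g_k)_{k\in\mZ}\longmapsto\big(2^{ns}\Delta_{k+n}R_kg_k\big)_{k\in\mZ}.
$$
Let $K_p(n):=\max_\cD\sup_k2^{ns}\|\Delta_{k+n}R_k\|_{L^p\to L^p}$ be the corresponding scalar quantity.

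\begin{lemma}\label{L:red}
If $1<p<\infty$ and $\sum_{n\in\mZ}N_p(n)<\infty$, then
$$
\|\mathcal Sf\|_p\lesssim\Big(\sum_{n\in\mZ}N_p(n)\Big)\|A^{1/2}f\|_p,\qquad f\in\Dom(A^{1/2}).
$$
\end{lemma}

\begin{proof}
Since $A$ is injective, $f=\sum_k(R_{k+1}-R_k)f$ in $L^2$. By the resolvent identity, $(R_{k+1}-R_k)f=2^{-ks}R_kg_k$, where
$$
g_k:=\psi(2^{-k\alpha}A)A^{1/2}f,\qquad\psi(\zeta):=\frac{(1-2^{-\alpha})\zeta^{1/2}}{1+2^{-\alpha}\zeta}.
$$
Thus $2^{js}\Delta_jf=\sum_n2^{ns}\Delta_jR_{j-n}g_{j-n}$. The claim follows from Minkowski's inequality and \eqref{SF}.
\end{proof}

\begin{lemma}\label{L:N}
The following estimates hold.
\begin{enumerate}[\rm (i)]
\item $N_q(n)\lesssim2^{ns}$ for $1<q<\infty$ and $n\in\mZ$.
\item $N_2(n)=K_2(n)\lesssim2^{-n\eps_0}$ for $n\geq0$.
\item $N_q(n)\lesssim1$ for $1<q<2$ and $n\geq0$.
\item $N_q(n)\lesssim(n+1)(1+K_q(n))$ for $2<q<\infty$ and $n\geq0$.
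\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider finitely many nonzero $g_k\in L^1\cap L^\infty$. For $w\geq0$ put $w^*:=Mw+\sup_kR_k^*Mw$. By (b) and (c), $\|w^*\|_r\lesssim\|w\|_r$ for $1<r\leq\infty$.

(i) We have $|E_jR_kg|^2\leq E_jR_k(g^2)$. Hence, for any indices $j(k)$,
$$
\sum_k\int|E_{j(k)}R_kg_k|^2w\dif m\lesssim\int\sum_kg_k^2\,w^*\dif m .
$$
Taking the supremum over the unit ball of $L^{(q/2)'}$ proves (i) for $q\geq2$. The same argument applies to the adjoints $R_k^*E_{j(k)}$, with $M(\sup_kR_kw)$ in place of $w^*$. This gives the case $q<2$.

(ii) This follows from Lemma \ref{L:gain}.

(iii) Let $0\leq g\in L^1\cap L^\infty$, $u_t:=P_tg$ and $v_t:=u_t^{q/2}$. For $a,b\geq0$,
$$
|a-b|\leq2|a^{q/2}-b^{q/2}|\,(a^{1-q/2}+b^{1-q/2}).
$$
On $Q\in\cD_j$, the function $|\Delta_ju_t|$ is bounded by a multiple of the $m\otimes m$ mean of $|u_t(y)-u_t(y')|$ over $Q\times Q$. So the Cauchy--Schwarz and Jensen inequalities give
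$$
|\Delta_ju_t|\lesssim\omega_jv_t\,(E_ju_t)^{1-q/2}.
$$
Let $j=k+n$ and $\lambda=2^{k\alpha}$, so that $R_kg=\int_0^\infty\lambda\e^{-\lambda t}u_t\dif t$ and $2^{ns}=2^{js}\lambda^{-1/2}$. Put
$$
Z_j^2:=2^{j\alpha}\int_0^\infty(\omega_jv_t)^2\dif t,\qquad\bar g:=M\big(\sup_lR_lg\big).
$$
The same two inequalities, now in the variable $t$, give
$$
2^{ns}|\Delta_jR_kg|\lesssim Z_j\Big(\int_0^\infty\lambda\e^{-\lambda t}(E_ju_t)^{2-q}\dif t\Big)^{1/2}\leq Z_j(E_jR_kg)^{1-q/2}\lesssim Z_j\,\bar g^{\,1-q/2}.
$$
By H\"older's inequality, \eqref{SV}, (b) and (c),
$$
\Big\|\Big(\sum_k|2^{ns}\Delta_{k+n}R_kg|^2\Big)^{1/2}\Big\|_q\lesssim\Big(\sum_j\|Z_j\|_2^2\Big)^{1/2}\|\bar g\|_q^{1-q/2}\lesssim\|g\|_q .
$$
By linearity this extends to signed $g$. Apply it to $g=\sum_l\pm g_l$ with independent random signs. Khintchine's inequality gives
$$
\Big\|\Big(\sum_{k,l}|2^{ns}\Delta_{k+n}R_kg_l|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_lg_l^2\Big)^{1/2}\Big\|_q,
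$$
and we keep only the terms with $k=l$.

(iv) Put $F_k:=2^{ns}\Delta_{k+n}R_kg_k$. This function is $\cD_{k+n+1}$-measurable, and $E_{k-n}F_k=0$. So as $k$ runs through a residue class modulo $2n+1$, the $F_k$ are martingale differences with conditional variances $E_{k-n}F_k^2$. We apply \eqref{Ros} to each class. Its last term is at most $K_q(n)\|(g_k)\|_{L^q(\ell^2)}$, because $q\geq2$.

To estimate the conditional variances, let $Q\in\cD_{k-n}$ have center $x$. Put $r:=2\sqrt d\,2^{n-k}$ and $B:=B_r(x)$, so that $\phi_{x,r}=1$ on $Q$. We have
$$
\|R_k\phi_{x,r}-\phi_{x,r}\|_\infty=2^{-k\alpha}\|R_k\sL\phi_{x,r}\|_\infty\lesssim2^{-n\alpha}.
$$
Hence $R_k1_{B^c}\leq1-R_k\phi_{x,r}\lesssim2^{-n\alpha}$ on $Q$. By the Cauchy--Schwarz inequality, $|R_k(g_k1_{B^c})|^2\lesssim2^{-n\alpha}R_k(g_k^2)$ on $Q$. Using (ii) for $g_k1_B$, and the fact that $\Delta_{k+n}$ is a contraction on $L^2(Q,m)$, we get
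$$
\int_QF_k^2\dif m\lesssim\int_Bg_k^2\dif m+\int_QR_k(g_k^2)\dif m .
$$
Multiply by $\<w\>_Q$ and sum over $Q$ and $k$. For fixed $k$ the balls $B$ have bounded overlap, so
$$
\int w\sum_kE_{k-n}F_k^2\dif m\lesssim\int w^*\sum_kg_k^2\dif m .
$$
By duality, the first term on the right of \eqref{Ros} is $\lesssim\|(g_k)\|_{L^q(\ell^2)}$. Summing over the $2n+1$ classes proves (iv).
\end{proof}

\begin{proof}[Proofs of {\rm (ii)}, {\rm (iv)} and {\rm (v)} of Theorem \ref{main}]
By Lemma \ref{L:N}(i), $\sum_{n<0}N_p(n)\lesssim1$ for all $p\in(1,\infty)$. For $n\geq0$ we use the interpolation inequality
$$
N_p(n)\lesssim N_2(n)^{1-\vartheta}N_q(n)^\vartheta,\qquad\frac1p=\frac{1-\vartheta}2+\frac\vartheta q,\quad 0<\vartheta<1.
$$
Together with Lemma \ref{L:N}(ii), it shows that $\sum_nN_p(n)<\infty$ in three cases.
\begin{enumerate}[\rm (1)]
\item $1<p\leq2$. For $p<2$, use Lemma \ref{L:N}(iii) with $1<q<p$.
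\item $2<p\leq2+\eps_1$, where $\eps_1=\eps_1(d,\alpha,\kappa_0)>0$. Use Lemma \ref{L:N}(i) with $q=4$, and choose $\eps_1$ so small that $\vartheta s<(1-\vartheta)\eps_0$.
\item $2<p<q$, where $\sup_{n\geq0}K_q(n)<\infty$. Use Lemma \ref{L:N}(iv).
\end{enumerate}
In the first two cases the sum is bounded in terms of $d,\alpha,\kappa_0,p$.

For $p=2$, Lemmas \ref{L:Gam} and \ref{L:red} give $\cE(f)\lesssim\|A^{1/2}f\|_2^2$ on $\Dom(A)$, which is a core for $A^{1/2}$. The opposite inequality holds by \eqref{RR} on $C_c^\infty$, which is dense in $\cF$. This proves (ii).

If \eqref{G} holds for $q\geq2$, then the pointwise bound in \eqref{Poin} gives
$$
2^{js}\|\Delta_jP_tg\|_q\lesssim\|\Gamma(P_tg)^{1/2}\|_q\leq Ct^{-1/2}\|g\|_q .
$$
Taking Laplace transforms, we get $\sup_nK_q(n)<\infty$. Thus cases (1) and (3), with Lemmas \ref{L:Gam} and \ref{L:red}, prove \eqref{R} for $1\vee p_-<p<p_+$.

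Conversely, $(P_t)$ is a bounded analytic semigroup on $L^p$ by Stein's interpolation theorem. So \eqref{Mom} gives $\|A^{1/2}P_tg\|_p\lesssim t^{-1/2}\|g\|_p$, and \eqref{R} implies \eqref{G} with $q=p$. Hence \eqref{R} fails for $p>p_+$.

Suppose next that \eqref{R} holds on $C_c^\infty$. By \eqref{Mom}, \eqref{Mol} and \eqref{Flux},
$$
\|A^{1/2}\phi_{x,r}\|_p^p\lesssim r^{-sp}m(B_r(x)).
$$
On the other hand, $\Gamma(\phi_{x,r})(y)\gtrsim r^d|y-x|^{-d-\alpha}$ for $y\notin B_r(x)$. So $m$ satisfies \eqref{Tail} with $\gamma=p(d+\alpha)/2$, uniformly in $x$. Lemma \ref{L:flux}(i) gives $d_m<p(d+\alpha)/2$, that is, $p>p_-$. This completes the proof of (iv).

Finally, choose $\eps\in(0,\eps_1)$ with $2-\eps>1\vee\frac{2\gamma_0}{d+\alpha}$. Cases (1) and (2), with $\gamma=\gamma_0$ in Lemma \ref{L:Gam}, give \eqref{R} for $2-\eps\leq p\leq2+\eps_1$ with $C=C(d,\alpha,\kappa_0,p)$. Together with (iii) and (iv), this proves (v).
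\end{proof}

\section{Proofs of Theorems \ref{small} and \ref{counter}}

Let $\sL_0$ be the operator with a kernel $\kappa^0(z)$ satisfying \eqref{Con}, and let $H_t$ be its heat kernel, so that $\partial_tH_t=\sL_0H_t$. By \cite[Theorem 2.1 and Lemma 2.4]{CZ} and the identity $H_t=H_{t/2}*H_{t/2}$,
$$
H_t\asymp\rho_{t^{1/\alpha}},\qquad|\nabla^iH_t|\lesssim t^{-i/\alpha}\rho_{t^{1/\alpha}}\quad(i=1,2).
$$
If $|\kappa-\kappa^0|\leq\delta$, then \eqref{Mol}, applied to the signed kernel $\kappa-\kappa^0$, gives a constant $c_1=c_1(d,\alpha,\kappa_0)$ such that for all $x\in\mR^d$,
\begin{equation}\label{HK}
|(\sL-\sL_0)H_t(\cdot-x)|\leq c_1\delta\,t^{-1}H_t(\cdot-x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{small}]
Let $I(t):=\int H_t(y-x)\,m(\mathrm{d}y)$. Since $\int\sL H_t(\cdot-x)\dif m=0$, \eqref{HK} gives $I'(t)\leq c_1\delta I(t)/t$. By \eqref{Flux}, $I(r^\alpha)\asymp r^{-d}m(B_r(x))$. So \eqref{Dim} holds with $\gamma=d+c_0\delta$, where $c_0:=\alpha c_1$. We require $c_0\delta_0<\alpha$.

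By \eqref{RR}, Lemmas \ref{L:Gam} and \ref{L:red}, and cases (1) and (3) above, it remains to bound $K_q(n)$ for $2<q<\infty$ and $n\geq0$. We claim that if $\delta_0$ is small, then every $u\in C_0\cap C_b^\theta$ with $\theta>\alpha$, $|u|\leq1$ and $|u-\sL u|\leq1$ satisfies
\begin{equation}\label{IL}
|u(x)-u(y)|\leq\Lambda|x-y|^s,\qquad\Lambda=\Lambda(d,\alpha,\kappa_0).
\end{equation}
Assume this. By \eqref{Cl}, Proposition \ref{P:ex}(ii) and scaling, $2^{ns}\|\Delta_{k+n}R_kg\|_\infty\lesssim\|g\|_\infty$ for $g\in C_c$, and hence for $g\in L^2\cap L^\infty$. Interpolation with Lemma \ref{L:N}(ii) then gives $K_q(n)\lesssim1$, as required.

We prove \eqref{IL} by the doubling of variables of Ishii and Lions \cite{IL}. Let $\varphi(z):=\Lambda|z|^s$. If \eqref{IL} fails, then $u(x)-u(y)-\varphi(x-y)$ attains a positive maximum at some $(x,y)$, and $h:=x-y$ satisfies $0<\Lambda|h|^s\leq2$. Write $\delta_u(x;z):=u(x+z)-u(x)-z^{(\alpha)}\cdot\nabla u(x)$, with the cutoff at radius $|h|$ if $\alpha=1$. When $\alpha\geq1$ we have $\nabla u(x)=\nabla u(y)=\nabla\varphi(h)$. In all cases, maximality gives
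$$
\delta_u(x;z)\leq\delta_\varphi(h;z),\qquad-\delta_u(y;z)\leq\delta_\varphi(h;-z),\qquad W(z):=\delta_u(x;z)-\delta_u(y;z)\leq0.
$$
Since $y+h=x$ and $u(x)-u(y)>\varphi(h)$, it also gives
\begin{align*}
W(z)+W(z+h)&=u(x+z+h)-u(y+z)-2(u(x)-u(y))\\
&\leq\varphi(2h)-2\varphi(h)=-(2-2^s)\Lambda|h|^s .
\end{align*}
Integrating over $|z|\leq|h|$ and using $W\leq0$, we get $\int W(z)|z|^{-d-\alpha}\dif z\leq-c\Lambda|h|^{-s}$. Now split $\kappa(x,z)$ and $\kappa(y,z)$ into their minimum and a remainder in $[0,2\delta]$. This yields
$$
-2\leq\sL u(x)-\sL u(y)\leq\int\frac{\kappa_0^{-1}W(z)+4\delta|\delta_\varphi(h;z)|}{|z|^{d+\alpha}}\dif z\leq-(c\kappa_0^{-1}-C\delta)\Lambda|h|^{-s}.
$$
Choose $\delta_0$ with $C\delta_0\leq c/(2\kappa_0)$. Since $|h|^{-s}\geq\Lambda/2$, we reach a contradiction for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}{\rm (i)}]
Let $\kappa^0\equiv1$. We may assume that $c_1\delta<1/2$, and constants in this proof may depend on $\delta$. Put $\ell_k:=2^{k^2}$ and
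$$
\kappa(x,z):=1+\delta\sum_{k\geq1}\cos(x_1/\ell_k)\,1_{\{\ell_k<|z|\leq2\ell_k\}}.
$$
The annuli are disjoint, so $\kappa$ has the required bounds. We have $\sL=\sL_0+\delta\sum_k\sB_{\ell_k}$, where
$$
\sB_\ell f(x):=\cos(x_1/\ell)\int_{\ell<|z|\leq2\ell}\frac{f(x+z)-f(x)}{|z|^{d+\alpha}}\dif z,\qquad\|\sB_\ell f\|_\infty\lesssim(\ell^{-\alpha}\wedge\ell^{2-\alpha})\|f\|_{C_b^2}.
$$

\emph{Step 1: reduction to bounded functions.} Let $V,\zeta\in C_b^\infty$ and $\zeta_R:=\zeta(\cdot/R)$ with $R\geq1$. The function $P_t(\zeta_RV)-\zeta_RP_tV$ is $O(t\wedge1)$ uniformly in $R$. At a point $x$ it is also bounded by
$$
\|V\|_\infty\big(P_t[(\zeta_R-\zeta_R(x))^2](x)\big)^{1/2}=O\big((tR^{-\alpha})^{1/2}\big).
$$
By dominated convergence in \eqref{Sub}, and by the triangle inequality for $\Gamma^{1/2}$,
\begin{equation}\label{Com}
\begin{gathered}
\lim_{R\to\infty}\|\sL^{1/2}(\zeta_RV)-\zeta_R\sL^{1/2}V\|_\infty=0,\\
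\big|\Gamma(\zeta_RV)^{1/2}-|\zeta_R|\Gamma(V)^{1/2}\big|\leq\|V\|_\infty\Gamma(\zeta_R)^{1/2}.
\end{gathered}
\end{equation}

We need a tail bound when $\zeta=\phi$. By \eqref{HK}, the map $r\mapsto(1+r)^{c_1\delta}P_{t-r}H_{1+r}$ is nondecreasing on $[0,t]$, so $P_tH_1\leq(1+t)^{c_1\delta}H_{1+t}$. Now $\phi+|\sL\phi|\lesssim H_1$, and $P_t\phi=\int_0^tP_r\sL\phi\dif r$ outside $B_1$. Hence
$$
\|P_t\phi\|_{L^p(B_1^c,\mathrm{d}x)}\lesssim t\wedge t^{c_1\delta}.
$$
The same bound holds for every dilate of $\kappa$. Since $|P_t(\phi_RV)|\leq\|V\|_\infty P_t\phi_R$, scaling gives
$$
\|\sL^{1/2}(\phi_RV)\|_{L^p(B_R^c,\mathrm{d}x)}\lesssim R^{d/p-s}\|V\|_\infty .
$$
Also $\|\Gamma(\phi_R)^{1/2}\|_{L^p(\mathrm{d}x)}\lesssim R^{d/p-s}$, because $p>2d/(d+\alpha)$. Put
$$
[F]:=\limsup_{R\to\infty}R^{-d/p}\|F\|_{L^p(B_R,\mathrm{d}x)}.
$$
Testing with $f=\phi_RV$ and using \eqref{Com}, we see that either inequality in \eqref{Leb} implies the corresponding inequality between $[\sL^{1/2}V]$ and $[\Gamma(V)^{1/2}]$, uniformly in $V\in C_b^\infty$.

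\emph{Step 2: one scale.} The operator $\sL_1:=\sL_0+\delta\sB_1$ acts on functions of $x_1\in\mT:=\mR/2\pi\mZ$. There it is a bounded perturbation of a fractional Laplacian. It generates a Feller semigroup $Q_t$ on $C(\mT)$, which is also strongly continuous on $C^2(\mT)$.

Since $\sL_1$ preserves trigonometric polynomials, $\cos$ and $\sL_1^{1/2}\cos$ belong to $\mathcal X:=\bigcap_n\Dom(\sL_1^n)$. If $\mathcal X$ is contained in the Sobolev space $W^{r,2}(\mT)$, then $\sL_0=\sL_1-\delta\sB_1$ shows that it is contained in $W^{r+\alpha,2}(\mT)$. Hence $\mathcal X\subset C^\infty(\mT)$. Now
$$
\sL_1^{1/2}\sL_1^{1/2}\cos=-\sL_1\cos=c_2\cos+c_3\cos^2\qquad\text{with }c_2,c_3>0.
$$
Thus $\psi:=(2/c_3)\sL_1^{1/2}\cos$ is smooth and nonconstant, and
$$
h:=\sL_1^{1/2}\psi=1+\cos2x_1+(2c_2/c_3)\cos x_1 .
$$
Put $u_k(x):=\ell_k^s\psi(x_1/\ell_k)$ and $h_k(x):=h(x_1/\ell_k)$. After dilation by $\ell_k$, the operator $\sL$ becomes $\sL_1+\delta\sum_{l\neq k}\sB_{\ell_l/\ell_k}$. The norm of the last sum from $C_b^2$ to $C_b$ tends to $0$ as $k\to\infty$. By Duhamel's formula, the dilated semigroup applied to $\psi$ converges uniformly to $Q_t\psi$ for each $t$, and the difference is $O(t\wedge1)$ uniformly in $k$. Therefore
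\begin{equation}\label{One}
\lim_{k\to\infty}\|\sL^{1/2}u_k-h_k\|_\infty=0.
\end{equation}

\emph{Step 3: many scales.} Let $U_N:=N^{-1}\sum_{k=1}^Nu_k$. The functions $h_k-1$ are uniformly bounded and have pairwise disjoint sets of frequencies. So their averages tend to $0$ in quadratic mean, and hence in $p$-th mean. By \eqref{One},
\begin{equation}\label{LLN}
\lim_{N\to\infty}[\sL^{1/2}U_N-1]=0.
\end{equation}
Next, $|u_k(x+z)-u_k(x)|\lesssim|z|^s\vartheta(|z|/\ell_k)$, where $\vartheta(t):=t^{-s}\wedge t^{1-s}$, and $\sum_k\vartheta(|z|/\ell_k)\lesssim1$. Thus
$$
\Gamma(U_N)\lesssim N^{-2}\sum_{k=1}^N\int\vartheta(|z|/\ell_k)|z|^{-d}\dif z\lesssim N^{-1}.
$$
So $[\sL^{1/2}U_N]$ tends to a positive limit while $[\Gamma(U_N)^{1/2}]\to0$. By Step 1, the upper bound for $\sL^{1/2}f$ in \eqref{Leb} fails.

For the lower bound, let $V_{N,k}:=u_k-h_kU_N$. For fixed $N$, \eqref{Com} and \eqref{One} give, uniformly in $x$ as $k\to\infty$,
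$$
\sL^{1/2}V_{N,k}=h_k(1-\sL^{1/2}U_N)+o(1),\qquad\Gamma(V_{N,k})^{1/2}\geq\Gamma(u_k)^{1/2}-CN^{-1/2}-o(1).
$$
Since $\psi$ is periodic and nonconstant, $\inf_{k,x}\Gamma(u_k)(x)>0$. Take first $N$ and then $k$ large. By \eqref{LLN}, $[\sL^{1/2}V_{N,k}]$ can be made arbitrarily small while $[\Gamma(V_{N,k})^{1/2}]$ stays bounded below. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}{\rm (ii)}]
Let $\eta\in(0,d)$ and $\lambda\in(0,s)$, and put
$$
v(x):=|x|^{-\eta},\qquad U(x):=|x|^{\lambda-2}\big(x\otimes x-|x|^2I/d\big),\qquad u:=U_{11}.
$$
Write $\delta^2f(z):=f(e_1+z)+f(e_1-z)-2f(e_1)$. The function $Y:=(\delta^2v,\delta^2u)$ depends only on $|z_1|$ and $|z|$, and it is integrable against $|z|^{-d-\alpha}\dif z$.

Every nontrivial linear combination of the components of $Y$ changes sign. Indeed, $\delta^2u$ tends to $+\infty$ along the $e_1$-axis and to $-\infty$ along the $e_2$-axis, while $\delta^2v$ tends to $-2$ at infinity and to $+\infty$ at $e_1$. Consider the convex cone of all vectors $\int Yk\,|z|^{-d-\alpha}\dif z$, where $k=k(|z_1|,|z|)$ is bounded, Borel and nonnegative. It lies in no half-plane, so it is all of $\mR^2$. Adding a suitable such function to the constant $1$, we obtain a bounded $k\geq1$ with
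\begin{equation}\label{Zero}
\int_{\mR^d}Y(z)\,k(|z_1|,|z|)\,|z|^{-d-\alpha}\dif z=0.
\end{equation}
Define $\kappa(x,z):=k(|x\cdot z|/|x|^2,|z|/|x|)$ for $x\neq0$, and $\kappa(0,z):=1$. This kernel is even in $z$ and satisfies \eqref{Con}. The operator $\sL$ commutes with orthogonal maps and is homogeneous of order $\alpha$ under dilations.

The traceless symmetric matrix $\sL U(e_1)$ is invariant under the orthogonal maps fixing $e_1$, so it is a multiple of $U(e_1)$. Its first entry vanishes by \eqref{Zero}. Hence $\sL u=0$ on $\mR^d\setminus\{0\}$.

We claim that $m(\mathrm{d}x):=|x|^{\alpha+\eta-d}\dif x$ is invariant. Since $\eta<d$, $\int\rho_1\dif m<\infty$. By averaging over orthogonal maps, it suffices to test with radial $f(x)=F(|x|)$. For such $f$, $\int\sL f\dif m$ is a constant multiple of
$$
\int_{\mR^d}\int_0^\infty\big(F(r|e_1+z|)+F(r|e_1-z|)-2F(r)\big)r^{\eta-1}\dif r\,\frac{k(|z_1|,|z|)}{|z|^{d+\alpha}}\dif z .
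$$
The double integral converges absolutely, and the inner integral equals $\delta^2v(z)\int_0^\infty F(r)r^{\eta-1}\dif r$. So the claim follows from \eqref{Zero}.

If $p<2$, choose $\eta$ with $\alpha+\eta\geq p(d+\alpha)/2$. Since $d_m\geq\alpha+\eta$, we have $p\leq p_-$, and Theorem \ref{main}(iv) applies.

If $p>2$, choose $\eta$ with $\alpha+\eta<ps$, and let $\lambda:=s-(\alpha+\eta)/p$. Put
$$
w_j:=u\,\phi(2^j\cdot)=2^{-j\lambda}w_0(2^j\cdot),\qquad f_n:=w_0-w_n\in C_c^\infty .
$$
By scaling, $\cE(w_j-w_{j+1})=C2^{-j(2\lambda+\eta)}$ and $\|\sL(w_j-w_{j+1})\|_1=C'2^{-j(\lambda+\eta)}$. So $f_n\to w_0$ in $\cF$, and $\sL f_n$ converges in $L^1$ to its pointwise limit $\sL w_0$. Near the origin, $\sL w_0=-\sL(u(1-\phi))$ is bounded. Hence $\sL w_0=O(\rho_1)$ on $\mR^d\setminus\{0\}$. It follows that $w_0\in\Dom(A)$ and $Aw_0=-\sL w_0\in L^p$. By \eqref{Mom}, $A^{1/2}w_0\in L^p$. Our choice of $\lambda$ gives $\|A^{1/2}w_n\|_p=\|A^{1/2}w_0\|_p$, so
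$$
\sup_n\|\sL^{1/2}f_n\|_p<\infty .
$$
On the other hand, $f_n=u$ on $\{2^{-n}\leq|x|\leq1/2\}$, and $u$ is not constant on any ball. By homogeneity, $\Gamma(f_n)(x)\geq c|x|^{2\lambda-\alpha}$ for $2^{1-n}\leq|x|\leq1/4$. Therefore
$$
\|\Gamma(f_n)^{1/2}\|_p^p\geq c^{p/2}\int_{2^{1-n}\leq|x|\leq1/4}|x|^{-d}\dif x\longrightarrow\infty,
$$
and \eqref{R} fails on $C_c^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, Nonlocal self-improving properties: a functional analytic approach. \emph{Tunisian J. Math.} {\bf 1} (2019), 151--183.

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong and S. Hofmann, Riesz transform on manifolds and heat kernel regularity. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004), 911--957.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mR^n$. \emph{Ann. of Math.} {\bf 156} (2002), 633--654.

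\bibitem{AMN} P. Auscher, A. McIntosh and A. Nahmod, Holomorphic functional calculi of operators, quadratic estimates and interpolation. \emph{Indiana Univ. Math. J.} {\bf 46} (1997), 375--403.

\bibitem{Ba} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee. \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987.

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales. \emph{Ann. Probab.} {\bf 1} (1973), 19--42.

\bibitem{CZ} Z.-Q. Chen and X. Zhang, Heat kernels for time-dependent non-symmetric stable-like operators. arXiv:1709.04614.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference Methods in Analysis}. Amer. Math. Soc., 1977.

\bibitem{DJK} H. Dong, P. Jung and D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients. arXiv:2611.31039.

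\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}. Interscience, 1958.

\bibitem{EHH} L. Escauriaza, P. Hidalgo-Palencia and S. Hofmann, On the Kato problem for elliptic operators in non-divergence form. arXiv:2304.14694.

\bibitem{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} {\bf 51} (1984), 997--1016.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type. \emph{Math. Scand.} {\bf 104} (2009), 296--310.

\bibitem{Ha} L. Haardt, The Kato square root property for fractional elliptic operators in divergence form. arXiv:2611.06391.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}. Springer, 2017.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} {\bf 83} (1990), 26--78.

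\bibitem{JX} Y. Jiang and L. Xu, A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator. arXiv:2610.16162.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.

\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, Nonlocal self-improving properties. \emph{Anal. PDE} {\bf 8} (2015), 57--114.

\bibitem{LW} H. Li and J. Wang, Littlewood--Paley--Stein estimates for non-local Dirichlet forms. arXiv:1704.02690.

\bibitem{Me} P. A. Meyer, Transformations de Riesz pour les lois gaussiennes. \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, Springer, 1984.

\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. \emph{Ann. Inst. Fourier} {\bf 55} (2005), 173--197.

\bibitem{SZ} L. Song and H. Zhang, Weak type $(1,1)$ bounds for Riesz transforms for elliptic operators in non-divergence form. arXiv:2502.18711.

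\bibitem{St1} E. M. Stein, The characterization of functions arising as potentials. \emph{Bull. Amer. Math. Soc.} {\bf 67} (1961), 102--104.

\bibitem{St2} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
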